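\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Speed of Brownian polymers]{Speed and superdiffusivity of one-dimensional Brownian polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional diffusion whose drift is the convolution of its own occupation measure with a function $f$. For every compactly supported Lipschitz $f$, we prove that $X_t/t$ converges almost surely. This was known for $f\ge0$. We prove the Durrett--Rogers conjecture, that the limit vanishes when $f$ is odd, for a residual set of $f$. When $-f$ is the derivative of a function of positive type, we prove, in time average and for every infrared exponent, the lower bound on the stationary mean square displacement conjectured by Tarr\`es, T\'oth and Valk\'o. We also obtain a lower bound for the polymer with zero initial profile, which is superdiffusive for long-range interactions.
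\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Random motions which interact with their own past include reinforced walks, excited walks and their diffusion counterparts; see the surveys \cite{Pem07} and \cite{KZ13}. In one dimension, the first questions are whether such a motion escapes and whether it has a speed. Pinsky \cite{Pin14} treated these questions for a diffusion whose drift switches between two phases according to the distance from the running maximum. There the path can be cut at regeneration points, because the past enters only through the maximum. In this paper we consider the Brownian polymers of Durrett and Rogers \cite{DR92}, for which the past enters through the whole occupation measure and the drift is unbounded.

Let $f$ be a bounded Lipschitz function on $\mathbb R$ and let $W$ be a Brownian motion. The polymer with \emph{interaction} $f$ and \emph{initial profile} $\xi$ is the solution of
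\begin{equation}\label{sde}
X_t=W_t+\int_0^tG_s(X_s)\,ds,\qquad G_t(x)=\xi(x)+\int_0^tf(x-X_u)\,du .
\end{equation}
For locally Lipschitz $\xi$ of at most linear growth, the solution exists and is unique. We denote its law by $P^\xi$. The model of \cite{DR92} is $P=P^0$.

For compactly supported $f$, Durrett and Rogers showed that $|X_t|/t$ is asymptotically bounded. Cranston and Mountford \cite{CM96} proved that $X_t/t$ converges if in addition $f\ge0$. The existence of a limit when $f$ changes sign was left open; see \cite[Section 1.5]{MT08}. Our first result settles this question.

\begin{theorem}\label{slln}
Let $f$ be Lipschitz with compact support. There exist constants $v_+,v_-\ge0$ such that, $P$-almost surely,
$$
\lim_{t\to\infty}\frac{X_t}t\ \text{ exists and belongs to }\ \{-v_-,0,v_+\}.
$$
If $f$ is odd, then one may take $v_+=v_-$.
\end{theorem}

\noindent\textbf{Remark.} We assume neither transience nor any moment condition. The main step is to show that a positive \emph{upper} speed already forces regeneration. A nonzero speed is then a ratio of two expectations, as in \cite[Section 9]{Pin14}; see \eqref{speed}.
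\medskip

Durrett and Rogers conjectured that $X_t/t\to0$ almost surely whenever $f$ is odd and has compact support. (We quote the conjecture from \cite{MT08}.) The case of most interest is the \emph{self-repelling} one, $xf(x)\ge0$. For $\Lambda>0$, let $\mathcal O_\Lambda$ be the set of odd functions supported in $[-1,1]$ with Lipschitz constant at most $\Lambda$, and let $\mathcal R_\Lambda$ be the subset of self-repelling ones. Both are compact in the uniform metric. We show that the conjecture holds for the typical member of either set.

\begin{theorem}\label{generic}
In each of the spaces $\mathcal O_\Lambda$ and $\mathcal R_\Lambda$, the set of $f$ for which $X_t/t\to0$ $P$-almost surely contains a dense $G_\delta$.
\end{theorem}

\noindent\textbf{Remark.} This falls short of the full conjecture. In particular, it does not decide the case of a given smooth $f$ with $f'(0)>0$. Theorems \ref{slln} and \ref{generic} show that the counterexamples, if there are any, form a meagre set, and that each of them has a true nonzero speed with positive probability.
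\medskip

We now drop the assumption of compact support and turn to the size of the displacement. Assume that
\begin{equation}\label{postype}
f=-b',\qquad b(x)=\int e^{ipx}\,\hat b(p)\,dp,
\end{equation}
where $\hat b\ge0$ is even and has finite moments of all orders. Assume also that, for some $\alpha\in(-1,1)$ and $c_0>0$,
\begin{equation}\label{infrared}
\hat b(p)\ge c_0|p|^\alpha\quad\text{for all small } p\ne0 .
\end{equation}
Let $\pi$ be the law of the centered stationary Gaussian process with covariance $b$. Let $\mathbb P=\int P^\xi\,\pi(d\xi)$, with expectation $\mathbb E$. Tarr\`es, T\'oth and Valk\'o \cite{TTV12} discovered that $\pi$ is stationary for the profile seen from $X_t$, and proved the following.
\medskip

\noindent\textbf{Theorem TTV.} \emph{Assume that $b$ is integrable and that $\hat b(p)\asymp|p|^\alpha$ as $p\to0$. Then, for large $t$,
$$
c\,t^{(5-2\alpha+\alpha^2)/4}\le\mathbb EX_t^2\le C\,t^{(3-\alpha)/2},
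$$
where the lower bound holds in the sense of Laplace transforms.}
\medskip

They conjectured that the true order is $t^{4/(3+\alpha)}$. For $\alpha=0$, this is the scaling of the true self-repelling motion of T\'oth and Werner \cite{TW98}. We prove the lower half of their conjecture.

\begin{theorem}\label{stationary}
Assume \eqref{postype} and \eqref{infrared}. There exist $c,C>0$ such that the following hold.

\noindent i. For all $t>0$ and all large $L$,
$$
\mathbb P\big(\max_{s\le t}|X_s|\le L\big)\le C\exp\big(-c\,t^2L^{-3-\alpha}\big).
$$
\noindent ii. For all large $t$,
$$
\frac1t\int_0^t\mathbb EX_s^2\,ds\ge c\,t^{4/(3+\alpha)} .
$$
\end{theorem}

\noindent\textbf{Remark.} Part (ii) implies the corresponding bound on the Laplace transform. It improves the exponent in Theorem TTV for every $\alpha\in(-1,1)$, since
$16-(3+\alpha)(5-2\alpha+\alpha^2)=(1+\alpha)(1-\alpha^2)$.
We do not improve the upper bound.
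\medskip

Stationary results concern $\pi$-typical profiles, and the zero profile is not one of them. However, the Gaussian tail in part (i) is strong enough to pay for making $\xi$ nearly zero. This gives a bound for the original model.

\begin{theorem}\label{empty}
Assume \eqref{postype} and \eqref{infrared}, and let $\gamma<\frac2{4+\alpha}$. Then, $P$-almost surely,
$$
\max_{s\le t}|X_s|\ge t^\gamma\quad\text{for all large } t .
$$
\end{theorem}

\noindent\textbf{Remark.} For a short-range interaction, $\alpha=0$, and the polymer is at least diffusive up to a factor $t^{o(1)}$. For $\alpha<0$, it is superdiffusive. For example, $f(x)=x(1+x^2)^{-(1+\beta)/2}$ with $1<\beta<2$ satisfies the assumptions with $\alpha=\beta-2$. So Theorem \ref{empty} gives the exponent $\frac2{2+\beta}>\frac12$, and Theorem \ref{stationary} gives $\frac2{1+\beta}$ under $\mathbb P$. The latter is the exponent found in \cite{DR92} and \cite{MT08} for tails $x^{-\beta}$ with $\beta<1$. We know of no earlier superdiffusive bound under $P$ for an integrable odd $f$.
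\medskip

Section 2 compares polymers with different initial profiles. Section 3 gives a criterion for escape, and section 4 builds the regeneration structure. Section 5 treats the Gaussian profile. Theorems \ref{slln}--\ref{empty} are proved in sections 6--9.

\section{Preliminaries concerning the initial profile}

In sections 2--4, 6 and 7 we work under $P$, and $f\not\equiv0$ is supported in $[-1,1]$. By Brownian scaling, this is no loss of generality. We write $\|f\|$ for the supremum norm and $\mathcal F_t$ for the filtration of $X$.

For a positive integer $y$, called a \emph{level}, let $\tau_y$ be the hitting time of $y$. On $\{\tau_y<\infty\}$, let $\theta_yX=X_{\tau_y+\cdot}-y$. Given $\mathcal F_{\tau_y}$, the path $\theta_yX$ is a polymer with initial profile $h=G_{\tau_y}(y+\cdot)$.

Fix an integer $K\ge1$ and numbers $M,N>0$. Call $y$ \emph{$(K,N)$-light} if $\tau_y<\infty$ and the time spent in $[y-K-1,y]$ before $\tau_y$ is at most $N$. For an integer $m\ge2$, let $E(K,M,m)$ be the set of paths from $0$ which reach $m$ and which, until then, stay above $-K$ and spend at most $M$ units of time below $2$. These sets decrease in $m$. We denote their intersection by $E(K,M,\infty)$, and put $\tau_\infty=\infty$.

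\begin{lemma}\label{density}
There exists $c=c(f,K,M,N)\in(0,1)$ with the following property. Let $2\le m\le\infty$, and let $A\subset E(K,M,m)$ be determined by the path up to time $\tau_m$. On the event that $y$ is $(K,N)$-light,
$$
P(\theta_yX\in A\,|\,\mathcal F_{\tau_y})=\int_A\rho_y\,dP,\qquad c\le\rho_y\le c^{-1},
$$
where
\begin{equation}\label{rho}
\log\rho_y(\omega)=\int_0^1h(z)\,dz-\int_0^{\tau_m}\Big(\tfrac12h'+\tfrac12h^2+hG^\omega_s\Big)(\omega_s)\,ds
\end{equation}
and $G_s^\omega(z)=\int_0^sf(z-\omega_u)\,du$.
\end{lemma}

\begin{proof}
On $[-K,\infty)$, the profile $h$ depends only on the occupation measure of $[y-K-1,y]$. So $|h|\le N\|f\|$ and $|h'|\le N\operatorname{Lip}(f)$ there, and $h=0$ on $[1,\infty)$.

Let $m<\infty$. Apply Girsanov's theorem, stopping when the path hits $-K$ or $m$, or when its time below $2$ exceeds $M$. On $E(K,M,m)$, the logarithm of $dP^h/dP$ is
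$$
\int_0^{\tau_m}h(\omega_s)\big(d\omega_s-G_s^\omega(\omega_s)\,ds\big)-\frac12\int_0^{\tau_m}h^2(\omega_s)\,ds .
$$
It\^o's formula for a primitive of $h$ turns this into \eqref{rho}. The integrand in \eqref{rho} vanishes unless $\omega_s<1$. This happens for a time at most $M$, and at such times $|G^\omega_s(\omega_s)|\le M\|f\|$. Thus $|\log\rho_y|$ is bounded, uniformly in $m$. The case $m=\infty$ follows by bounded convergence and the monotone class theorem.
\end{proof}

We will also use the following fact. If $m$ is fixed and the variables $Y_y$ are uniformly bounded and $\mathcal F_{\tau_{y+m}}$-measurable, then
\begin{equation}\label{lln}
\frac1n\sum_{y\le n}\big(Y_y-E[Y_y\,|\,\mathcal F_{\tau_y}]\big)\to0\quad\text{a.s.}
\end{equation}
Indeed, along each residue class modulo $m$, the summands are bounded martingale differences.

Finally, for $C\ge1$, define
$$
\Gamma_C=\{\tau_n\le Cn\ \text{for infinitely many } n\}.
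$$
These events increase with $C$, and their union contains $\{\limsup_{t\to\infty}X_t/t>0\}$.

\section{A criterion for escape}

A path in $\Gamma_C$ may backtrack over arbitrarily long distances. But it crosses a typical unit interval only a bounded number of times, so it cannot backtrack on too many different scales.

\begin{proposition}\label{escape}
If $P(\Gamma_C)>0$ for some $C$, then $P(E(K,M,\infty))>0$ for some $K$ and $M$.
\end{proposition}

\begin{proof}
Assume to the contrary that $\lim_{m\to\infty}P(E(K,M,m))=0$ for all $K$ and $M$. Consider a path in $\Gamma_C$ and a large $n$ with $\tau_n\le Cn$. Let $\ell(I)$ be the time spent in $I$ before $\tau_n$.

We have $\sum_{x\in\mathbb Z}\ell([x-1,x+2])\le4Cn$. So all but at most $n/8$ of the levels $x\le n$ satisfy $\ell([x-1,x+2])\le32C$. Call these levels \emph{regular}.

A \emph{descent} at $x$ is a time interval, before $\tau_n$, during which $X$ goes from $x+1$ to $x$ while staying strictly between them. Distinct descents, at the same level or not, have disjoint interiors. During a descent at a regular level, the drift is at most $32C\|f\|$ in absolute value. So either the descent lasts at least $s_0=(64C\|f\|)^{-1}$, or $W$ changes by at least $\frac12$ over it.

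There are at most $Cn/s_0$ descents of the first kind. Each descent of the second kind contains in its interior one of the successive times at which $W$ has moved by $\frac18$. These times have IID spacings of mean $\frac1{64}$. So for large $n$ there are at most $65Cn$ descents of the second kind. Let $J$ be an integer exceeding $8(C/s_0+65C)$. It follows that at least $3n/4$ levels $x\le n$ have fewer than $J$ descents.

We now choose deterministic scales. Let $K_1=1$. Given $K_j$, put $M_j=8JC(K_j+4)$, choose $m_j\ge2$ so large that
\begin{equation}\label{choice}
\frac{P(E(K_j,M_j,m_j))}{c(f,K_j,M_j,M_j)}\le\frac1{4J},
\end{equation}
and put $K_{j+1}=K_j+m_j$. Call $y$ \emph{$j$-good} if it is $(K_j,M_j)$-light and $\theta_yX\in E(K_j,M_j,m_j)$. By Lemma \ref{density}, \eqref{lln} and \eqref{choice},
\begin{equation}\label{fewgood}
\sum_{j=1}^J\#\{y\le n: y \text{ is $j$-good}\}\le\frac n4+o(n)\quad\text{a.s.}
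\end{equation}

On the other hand, let $x\le n-K_{J+1}$ have fewer than $J$ descents. A visit to $x$ during $[\tau_{x+K_j},\tau_{x+K_{j+1}}]$ produces a descent at $x$ within this time interval. So for some $j\le J$ there is no such visit. Then $y=x+K_j$ is $j$-good, unless $\ell([y-K_j-1,y+2])>M_j$. For each $j$, this last inequality holds for at most $Cn(K_j+4)/M_j=n/(8J)$ values of $y$. So the left hand side of \eqref{fewgood} is at least $\frac{3n}4-\frac n8-K_{J+1}$. This contradicts \eqref{fewgood} for large $n$. Hence $P(\Gamma_C)=0$.
\end{proof}

\section{A regeneration structure}

Fix $K$ and $M$ such that $E=E(K,M,\infty)$ has positive probability, and fix $N>0$. In this section, levels are multiples of $L=K+3$, and ``light'' means $(K,N)$-light.

The old profile is still felt after $\tau_y$. We cancel its effect with an auxiliary coin. This is the splitting device of \cite{N78}, combined with regeneration levels in the manner of \cite{SZ99}; for diffusions, see also \cite{Sh03}.

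Let $(u_y)$ be IID uniform variables on $[0,1]$, independent of $X$. Take $c$ and $\rho_y$ from Lemma \ref{density}, with $m=\infty$. Call $y$ a \emph{regeneration level} if
$$
y\ \text{is light},\qquad\theta_yX\in E,\qquad u_y\le c/\rho_y(\theta_yX).
$$
Denote these levels by $\sigma_1<\sigma_2<\cdots$, with $\sigma_k=\infty$ if there are fewer than $k$ of them. Put $\sigma_0=0$ and $\tau_0=0$. Let $N_k$ be the number of light levels in $(\sigma_k,\sigma_{k+1}]$.

Let $\mathcal G_y$ be generated by $\mathcal F_{\tau_y}$ and the $u_{y'}$ with $y'<y$. Let $\Theta_y=(\theta_yX,(u_{y+y'})_{y'\ge L})$. Let $Q$ be the law of $(X,u)$ conditioned on $X\in E$. By Lemma \ref{density},
\begin{equation}\label{split}
P(y\text{ is a regeneration level},\ \Theta_y\in A\,|\,\mathcal G_y)=c\,P(E)\,Q(A)\,1_{\{y\text{ is light}\}} .
\end{equation}

\begin{proposition}\label{renewal}
Assume that, with positive probability, there are infinitely many light levels. Then the following hold.

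\noindent i. On that event, $\sigma_1<\infty$ almost surely.

\noindent ii. $Q(\sigma_1<\infty)=1$. Given $\sigma_1<\infty$, the triples
$$
(\sigma_{k+1}-\sigma_k,\ \tau_{\sigma_{k+1}}-\tau_{\sigma_k},\ N_k),\qquad k\ge1,
$$
are IID, with the law of $(\sigma_1,\tau_{\sigma_1},N_0)$ under $Q$.

\noindent iii. $E_QN_0<\infty$.
\end{proposition}

\begin{proof}
We begin with two observations.

First, suppose that $\theta_yX\in E$ and $y'<y$. After $\tau_y$, the path reaches every level and stays above $y-K\ge y'+3$. By the definition of $E$ and by \eqref{rho}, whether $y'$ is a regeneration level is then decided by $\mathcal G_y$. The same is true of whether $X\in E$.

Second, if $y'>y$, then $[y'-K-1,y']$ is not visited before $\tau_y$. So $y'$ is light, or is a regeneration level, exactly when $y'-y$ is so for $\Theta_y$.

By the first observation, $\{\sigma_k=y\}$ is the intersection of an event in $\mathcal G_y$ with the event that $y$ is a regeneration level. This remains true if we also prescribe the earlier triples, or require that $X\in E$. So by \eqref{split}, under both $P$ and $Q$, given $\sigma_k<\infty$, the variable $\Theta_{\sigma_k}$ has law $Q$ and is independent of the earlier triples. By the second observation, the triples are IID until the first infinite gap, if there is one.

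Let $A_k$ be the event that some regeneration level exceeds $k$. By \eqref{split}, $P(A_k|\mathcal G_y)\ge cP(E)$ whenever $y>k$ is light. By L\'evy's zero-one law, $P(A_k|\mathcal G_y)\to1_{A_k}$ as $y\to\infty$. So, almost surely, infinitely many light levels imply infinitely many regeneration levels. This gives (i). It also rules out $Q(\sigma_1=\infty)>0$, which gives (ii).

For (iii), let $U(n)=\sum_{k\ge0}Q(\sigma_k\le n)$. This is a renewal function, so $U(2n)\le2U(n)$. Moreover, $U(2n)$ bounds the $P$-expected number of regeneration levels up to $2n$. Counting the light levels in those blocks which start by $n$ and have length at most $n$, and then using \eqref{split}, we get
$$
U(n)\,E_Q[N_0;\sigma_1\le n]\le\sum_{y\le2n}Q(y\text{ is light})\le\frac{U(2n)}{cP(E)^2}\le\frac{2U(n)}{cP(E)^2}.
$$
Divide by $U(n)$ and let $n\to\infty$.
\end{proof}

\section{The Gaussian initial profile}

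The next result is Theorem 1 of \cite{TTV12} when $b$ is integrable. The case $\alpha<0$ requires nonintegrable $b$, so we give a proof. It is a pathwise form of the time reversal used in \cite{TTV12}.

\begin{proposition}\label{invariant}
Assume \eqref{postype}. Under $\mathbb P$, the profile $G_t(X_t+\cdot)$ has law $\pi$, for every $t$.
\end{proposition}

\begin{proof}
For a continuous path $\omega$ on $[0,t]$ with $\omega_0=0$, define $G_s$ as in \eqref{sde}, and put
$$
U_s(x)=-\int_0^x\xi(z)\,dz+\int_0^sb(x-\omega_u)\,du,
$$
so that $U_s'=-G_s$. By Girsanov's theorem and It\^o's formula for $U_s(\omega_s)$, the density of $P^\xi$ with respect to Wiener measure is
$$
D(\xi,\omega)=\exp\Big(U_0(0)-U_t(\omega_t)+b(0)t-\frac12\int_0^t(G_s'+G_s^2)(\omega_s)\,ds\Big).
$$
Let $\omega^*_s=\omega_{t-s}-\omega_t$ and $\xi^*=-G_t(\omega_t+\cdot)$. For the pair $(\xi^*,\omega^*)$ we have $G^*_s=-G_{t-s}(\omega_t+\cdot)$. Likewise $U_s^*=-U_{t-s}(\omega_t+\cdot)$, up to a constant independent of $s$. Hence
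\begin{equation}\label{reverse}
D(\xi,\omega)=D(\xi^*,\omega^*)\exp\Big(-\int_0^tG_s'(\omega_s)\,ds\Big).
\end{equation}

Fix $\omega$, and let $Y=\int_0^t\xi'(\omega_u)\,du$. Under $\pi$,
$$
G_t(x)=\xi(x)+\operatorname{Cov}(\xi(x),Y),\qquad\int_0^tG_s'(\omega_s)\,ds=Y+\tfrac12\operatorname{Var}Y .
$$
By the Cameron--Martin formula, if $\pi$ is weighted by the exponential in \eqref{reverse}, then $G_t$ has law $\pi$. Since $\pi$ is invariant under shifts and under a change of sign, $\xi^*$ then has law $\pi$ as well. So, for bounded $F$,
$$
\int F(\xi^*)D(\xi,\omega)\,\pi(d\xi)=\int F(\zeta)D(\zeta,\omega^*)\,\pi(d\zeta).
$$
Integrate over $\omega$. Since $\omega^*$ is again a Brownian path, the right hand side becomes $\int F\,d\pi$. Thus $\xi^*$, and hence $-\xi^*$, has law $\pi$ under $\mathbb P$.
\end{proof}

\section{Proof of Theorem \ref{slln}}

Fix $C$ with $P(\Gamma_C)>0$. Take $K$ and $M$ from Proposition \ref{escape}, and use section 4 with $N=4CL$. The intervals $[y-K-1,y]$, with $y$ a multiple of $L$, are disjoint. So if $\tau_n\le Cn$ and $n$ is large, at least $n/(2L)$ multiples of $L$ up to $n$ are light. Thus Proposition \ref{renewal} applies, and $\sigma_1<\infty$ almost surely on $\Gamma_C$.

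Let $R(n)$ be the number of regeneration levels up to $n$. On $\{\sigma_1<\infty\}$, the number of light levels up to $n$ is at most $N_0+\cdots+N_{R(n)}$. By Proposition \ref{renewal}, this is almost surely $O(R(n))$. So $\limsup_{n\to\infty}R(n)/n>0$ on $\Gamma_C$. By the law of large numbers, $E_Q\sigma_1<\infty$.

It follows that, on $\{\sigma_1<\infty\}$, the ratio $\tau_n/n$ converges almost surely to $E_Q\tau_{\sigma_1}/E_Q\sigma_1\in(0,\infty]$. Since $P(\Gamma_C)>0$, this constant is finite. For $\tau_{\sigma_k}\le t\le\tau_{\sigma_{k+1}}$, we have $\sigma_k-K\le X_t\le\sigma_{k+1}$. Therefore
\begin{equation}\label{speed}
\lim_{t\to\infty}\frac{X_t}t=v_+\equiv\frac{E_Q\sigma_1}{E_Q\tau_{\sigma_1}}\quad\text{a.s. on }\Gamma_C .
\end{equation}

The events $\Gamma_C$ are nested, so $v_+$ does not depend on $C$. If all of them are null, put $v_+=0$. In either case, $X_t/t\to v_+$ almost surely on $\{\limsup X_t/t>0\}$.

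The process $-X$ is a polymer with interaction $-f(-\cdot)$. So there is also a constant $v_-$ such that $X_t/t\to-v_-$ almost surely on $\{\liminf X_t/t<0\}$. Outside these two events, $X_t/t\to0$. If $f$ is odd, then $X$ and $-X$ have the same law, and so $v_+=v_-$.
\hfill$\square$

\section{Proof of Theorem \ref{generic}}

We use rare traps with infinite mean holding time, as for random walk in random environment \cite{So75}. Here the polymer builds the traps itself. Self-trapping of lattice walks is discussed in \cite{ETW12}.

Call an odd function $f$ \emph{trapping} if there exist $0<a<R<\frac15$ such that $f=0$ on $[0,a]\cup[R,5R]$ and $f>0$ on $(a,R)$. Trapping functions are dense in $\mathcal O_\Lambda$ and in $\mathcal R_\Lambda$. To see this, truncate a given $f$ at $\pm\Lambda(|x|-5R)_+$, add an odd tent function of slope $\Lambda$ supported on $\frac R2\le|x|\le R$, and let $R\to0$.

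Fix a trapping $f$. Put $D=[-\frac52R,\frac52R]$ and $V(x)=\int_{|x|\wedge R}^Rf(z)\,dz$. Then $f(x-u)=-V'(x-u)$ for $x,u\in D$.

\begin{lemma}\label{well}
Let $0<\eta\le a/10$. Assume that the intervals
$$
I=[z-5\eta,z+5\eta],\qquad J_\pm=\{x:|x-z\mp(R+2\eta)|\le\eta\}
$$
lie in $D$. Suppose that, at a stopping time, the polymer is at $z$ and has spent time at least $k$ in each of $J_+$ and $J_-$. Suppose also that the initial profile and the rest of the past produce a drift bounded by $A$ on $I$. Then, for every $n\ge1$, with conditional probability at least
$$
\big(1-p\,e^{-2V(R-\eta)k}\big)_+^n,
$$
the polymer stays in $I$ until a return to $z$ which occurs after at least $n$ units of time. Here $p$ depends only on $A$ and $\eta$.
\end{lemma}

\begin{proof}
The length of $I$ is at most $a$, so time spent in $I$ does not change the drift in $I$. Thus, until it leaves $I$, the polymer is a Markov diffusion with drift $-\Phi'+\psi$. Here $|\psi|\le A$, and $\Phi(x)$ is the integral of $V(x-X_u)$ over the past times $u$ spent in $J_\pm$. The drift $-\Phi'$ points toward $z$. Moreover, $\Phi=0$ for $|x-z|\le\eta$, and $\Phi\ge V(R-\eta)k$ for $4\eta\le|x-z|\le5\eta$.

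The generator of this diffusion maps the nonnegative function
$$
w(x)=2\int_z^x\!\!\int_z^s\exp\Big(2\Phi(s)-2\Phi(r)-2\int_r^s\psi\Big)\,dr\,ds
$$
to the constant $1$. At both endpoints of $I$, we have $w\ge2\eta^2e^{2V(R-\eta)k-10A\eta}$.

Starting from $z$, let a \emph{cycle} end at the first visit to $z$ after time $1$, or on leaving $I$ if that happens sooner. The drift away from $z$ is at most $A$. So the mean duration of a cycle is at most a constant $p_0(A,\eta)$. By optional stopping, the mean of $w$ at the end of the cycle is at most $p_0$. So the cycle ends by leaving $I$ with probability at most $pe^{-2V(R-\eta)k}$. Now perform $n$ cycles.
\end{proof}

Fix $C\ge1$ and put $N=12C$. Consider a polymer whose initial profile is bounded by $N\|f\|$ on $D$. We claim that
\begin{equation}\label{heavy}
\sup_{n\ge1}\ n\cdot\inf P^\xi(X\text{ stays in }D\text{ up to time }n)=\infty,
\end{equation}
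where the infimum is over all such profiles $\xi$.

Put
$$
\eta=\frac a{10},\quad\eta_1=\frac\eta5,\quad\kappa=V(R-\eta),\quad z_\pm=\pm(R+2\eta),\quad I_\pm=[z_\pm-\eta,z_\pm+\eta].
$$
Let $q(k_0)$ be the bound of Lemma \ref{well} for one cycle, with the parameters $\eta_1$, $k_0$ and $A=(N+2)\|f\|$. Fix $k_0$ so large that $q(k_0)^2\ge e^{-\kappa/2}$. Let $k$ be a large integer. We require the polymer to take the following steps, all within $D$.

\smallskip
\noindent 1. Within time $4k_0+2$, it spends time at least $k_0$ in each of the four intervals of half-width $\eta_1$ centered at $z_-\pm(R+2\eta_1)$ and $z_+\pm(R+2\eta_1)$, spends time at most $1$ elsewhere, and arrives at $z_-$. The drift is bounded during this step. So by Girsanov's theorem, its probability is at least some $c_1>0$, independent of $k$ and $\xi$.

\noindent 2. It stays in $I_-$ for time at least $k$ and ends at $z_-$. The two intervals built around $z_+$ are farther than $R$ from $I_-$. So Lemma \ref{well} applies with $\eta_1$ in place of $\eta$, and the probability is at least $q(k_0)^k$.

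\noindent 3. It reaches $z_+$ within time $1$, staying above $z_--\eta$. There, the time spent in $I_-$ contributes a nonnegative drift, and the rest of the drift is bounded by $(N+4k_0+3)\|f\|$. By comparison, the probability is at least some $c_2>0$, independent of $k$ and $\xi$.

\noindent 4. It stays in $I_+$ for time at least $k$ and ends at $z_+$. The interval $I_-$ and the two intervals built around $z_-$ are farther than $R$ from $I_+$. So the probability is again at least $q(k_0)^k$.

\noindent 5. It reaches $0$ within time $1$, staying below $z_++\eta$. The time spent in $I_+$ contributes a nonpositive drift, and the time spent in $I_-$ contributes none. So the probability is at least some $c_3>0$, independent of $k$ and $\xi$.

\noindent 6. It stays in $[-5\eta,5\eta]$ for time at least $n=\lfloor e^{\kappa k}\rfloor$. Apply Lemma \ref{well} with $z=0$, $J_\pm=I_\pm$ and $A=(N+4k_0+4)\|f\|$. For large $k$, the probability is at least $\frac12$.
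\smallskip

Altogether, the probability is at least $\frac12c_1c_2c_3e^{-\kappa k/2}$. This proves \eqref{heavy}. Fix $n$ for which the expression in \eqref{heavy} exceeds $7C$.

Now run the polymer with another interaction $g\in\mathcal O_\Lambda$, and let $y$ be $(1,N)$-light. Given the same past, the drifts for $f$ and for $g$ differ by at most $(N+n)\|f-g\|$, as long as $\theta_yX$ stays in $D$ and the elapsed time is at most $n$. By Girsanov's theorem, there is therefore a neighborhood $\mathcal U(f,C)$ of $f$ such that, for all $g\in\mathcal U(f,C)$,
\begin{equation}\label{bigmean}
E\big[(\tau_{y+3}-\tau_y)\wedge n\,\big|\,\mathcal F_{\tau_y}\big]\ge6C\quad\text{whenever $y$ is $(1,N)$-light}.
\end{equation}

Suppose that $\tau_m\le Cm$, with $m$ large. The intervals $[y-2,y]$, with $y$ a multiple of $3$, are disjoint. So at least $m/5$ multiples of $3$ up to $m-3$ are $(1,N)$-light. By \eqref{lln} and \eqref{bigmean}, this gives $\tau_m\ge\frac65Cm-o(m)$, which is impossible for large $m$. Hence $P(\Gamma_C)=0$ for all $g\in\mathcal U(f,C)$.

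In either space, the union of the sets $\mathcal U(f,C)$ over trapping $f$ is open and dense. By Baire's theorem, the intersection of these unions over integers $C$ is a dense $G_\delta$. For $g$ in this set, $\limsup X_t/t\le0$ almost surely. By symmetry, $X_t/t\to0$.
\hfill$\square$

\section{Proof of Theorem \ref{stationary}}

A polymer which stays near the origin builds a large pile there. But by Proposition \ref{invariant}, this pile is the difference of two Gaussian profiles. We test it against a function living on the scale $L$.

Fix a smooth even function $0\le\psi\le1$, supported in $\{\frac14\le|p|\le1\}$ and equal to $1$ on $\{\frac12\le|p|\le\frac34\}$. Define
$$
g(x)=\frac1{2\pi}\int\frac{\sin(px)}p\,\psi(Lp)\,dp,\qquad\mu=\int\hat b(p)\psi(Lp)\,dp .
$$
Then $g$ is a Schwartz function. By \eqref{infrared}, $\mu\ge cL^{-1-\alpha}$ for large $L$. For a profile $\zeta$, put
$$
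\lambda_y(\zeta)=\int g(x-y)\zeta(x)\,dx,\qquad S(\zeta)=\max_{|y|\le L}|\lambda_y(\zeta)| .
$$

Under $\pi$, the process $y\mapsto\lambda_y$ is stationary and Gaussian, with spectral density $\hat b(p)\psi(Lp)^2p^{-2}$. So its variance is at most $16L^2\mu$, and the variance of its derivative is at most $\mu$. Since $S\le|\lambda_0|+\int_{-L}^L|\partial_y\lambda_y|\,dy$, the mean of $S$ is at most $6L\sqrt\mu$. Gaussian concentration now gives
\begin{equation}\label{tail}
\pi(S\ge r)\le C\exp\Big(-\frac{cr^2}{L^2\mu}\Big).
\end{equation}

Since $f(x)=\int p\sin(px)\hat b(p)\,dp$, we have
\begin{equation}\label{pile}
\lambda_0(G_t)-\lambda_0(\xi)=\int_0^tk(X_s)\,ds,\qquad k(z)=\int\hat b(p)\psi(Lp)\cos(pz)\,dp .
\end{equation}
Here $|k|\le\mu$ everywhere, and $k\ge\mu/2$ on $[-L,L]$.

Let $B_t$ be the event that $|X_t|\le L$ and that $X$ spends at least nine tenths of the time interval $[0,t]$ in $[-L,L]$. On $B_t$, the integral in \eqref{pile} is at least $\mu t/3$. Also, $\lambda_0(G_t)=\lambda_{-X_t}(G_t(X_t+\cdot))$. So on $B_t$,
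$$
S(\xi)+S\big(G_t(X_t+\cdot)\big)\ge\frac{\mu t}3 .
$$
By Proposition \ref{invariant}, both terms satisfy \eqref{tail}. Therefore
\begin{equation}\label{confine}
\mathbb P(B_t)\le C\exp\big(-c\,t^2\mu L^{-2}\big)\le C\exp\big(-c'\,t^2L^{-3-\alpha}\big).
\end{equation}
This proves (i).

For (ii), take $L=\varepsilon t^{2/(3+\alpha)}$. By \eqref{confine}, we may fix $\varepsilon$ so small that $\mathbb P(B_s)\le\frac12$ for all $s\in[t/2,t]$, once $t$ is large. Suppose that $\int_0^t\mathbb EX_u^2\,du\le tL^2/200$. Then $\mathbb EX_s^2\le L^2/100$ for some $s\in[t/2,t]$. Moreover, the expected fraction of $[0,s]$ spent outside $[-L,L]$ is at most $\frac1{100}$. By Markov's inequality, $\mathbb P(B_s)\ge1-\frac1{100}-\frac1{10}$. This is a contradiction.
\hfill$\square$

\section{Proof of Theorem \ref{empty}}

We first estimate the cost of a nearly zero profile. We use the Gaussian correlation inequality \cite{R14}: under a centered Gaussian measure, the probability of an intersection of symmetric convex sets is at least the product of their probabilities.

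Fix an integer $j\ge1$. For every integer $m\ge j$, Lagrange interpolation on $j$ consecutive nodes gives
$$
\max_{[0,1]}|\xi|\le C_j\Big(\max_{0\le i\le m}|\xi(i/m)|+m^{-j}\max_{[0,1]}|\xi^{(j)}|\Big).
$$
Choose $A$ with $\pi(\max_{[0,1]}|\xi^{(j)}|\le A)\ge\frac12$. For small $\varepsilon$, take $m=\lceil(2C_jA/\varepsilon)^{1/j}\rceil$. The correlation inequality gives
$$
\pi\big(\max_{[0,1]}|\xi|\le\varepsilon\big)\ge\tfrac12(c\varepsilon)^{m+1}.
$$
Applying it once more, to the unit intervals covering $[-L,L]$, we get for $L\ge1$,
\begin{equation}\label{smallball}
\pi\big(\max_{[-L,L]}|\xi|\le\varepsilon\big)\ge\exp\big(-CL\varepsilon^{-2/j}\big),
\end{equation}
where $C$ depends on $j$.

Take $\varepsilon=t^{-1/2}$, and let $H=\{\max_{s\le t}|X_s|\le L\}$. Suppose that $|\xi|\le\varepsilon$ on $[-L,L]$. Along any path, until it leaves this interval, the drifts under $P$ and under $P^\xi$ differ by at most $\varepsilon$. So the density of $P$ with respect to $P^\xi$, stopped at the exit time or at time $t$, has second moment at most $e^{\varepsilon^2t}=e$. By the Cauchy--Schwarz inequality,
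$$
P(H)^2\le e\,P^\xi(H).
$$
Integrate over these profiles $\xi$. By \eqref{smallball} and Theorem \ref{stationary}(i),
\begin{equation}\label{final}
P(H)^2\le C\exp\big(CLt^{1/j}-c\,t^2L^{-3-\alpha}\big).
\end{equation}

We may assume that $\gamma>0$. Let $\gamma<\gamma'<\frac2{4+\alpha}$ and take $L=t^{\gamma'}$. Then $2-\gamma'(3+\alpha)>\gamma'+\frac1j$ for large $j$. For such $j$, the square root of the right hand side of \eqref{final} is summable over integers $t$. By the Borel--Cantelli lemma, $\max_{s\le t}|X_s|>t^{\gamma'}$ for all large integers $t$, almost surely. The running maximum is nondecreasing and $\gamma<\gamma'$, so the theorem follows.
\hfill$\square$

\end{document}
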